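\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ava}{{\rm ava}}
\newcommand{\adi}{{\rm adi}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\plog}{\operatorname{polylog}n}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\title{Complete Arboreal Colorings and Feedback Vertex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{a-vertex arboricity} of a graph is the maximum number of parts in a partition of its vertex set into induced forests, any two of which together span a cycle. Felsner, Hochst\"attler, Knauer and Steiner proved that every simple graph of a-vertex arboricity $k$ has a feedback vertex set of size at most $f(k)$. Their proof gives a multiply exponential function $f$, and they asked how fast $f$ has to grow. We show that the answer is $\Theta(k^2)$. We also show that the largest possible number of disjoint cycles in such a graph is $(\frac12+o(1))k^2$.
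\end{abstract}

\section{Introduction}
Graphs in this paper are finite and have no loops. Parallel edges are permitted unless a graph is called simple, and two parallel edges count as a cycle of length $2$. We write $\tau(G)$ for the minimum size of a \emph{feedback vertex set} of $G$, that is, of a set of vertices meeting all cycles. We write $\nu(G)$ for the maximum number of vertex-disjoint cycles and $e(G)$ for the number of edges. Logarithms without a subscript are natural.

The achromatic number~\cite{HHP} measures how many colors a proper coloring can have if no two of them can be merged. Felsner, Hochst\"attler, Knauer and Steiner~\cite{FHKS} carried this notion over to the vertex arboricity of~\cite{CKW}. A vertex coloring is a \emph{complete arboreal coloring} if each color class induces a forest while any two classes together span a cycle. The \emph{a-vertex arboricity} $\ava(G)$ is the maximum number of colors in such a coloring.

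At most one color class can miss a given feedback vertex set, so $\ava(G)\le\tau(G)+1$. The main theorem of~\cite{FHKS} is a converse for simple graphs: there is a function $f$ with $\tau(G)\le f(\ava(G))$. Its proof combines Ramsey's theorem, the Erd\H{o}s--P\'osa theorem~\cite{EP} and a theorem of K\"uhn and Osthus on induced subdivisions~\cite{KO}, and leads to a multiply exponential $f$. Disjoint cycles show that $f(k)=\Omega(k^2)$. The authors of~\cite{FHKS} asked for improvements of either bound, and we are not aware of any since. For a fixed proper minor-closed class they obtained $O(k^2\log k)$, with a constant depending on the class.

Our main result determines the order of growth of $f$. There is an absolute constant $C$ such that
$$\tau(G)\le C\cdot\ava(G)^2$$
for every simple graph $G$ (Theorem~\ref{main}). It follows from two statements. The first is that simple graphs satisfy $\nu(G)\le(\frac12+o(1))\ava(G)^2$, where the constant $\frac12$ is best possible (Theorem~\ref{packing}). Together with the Erd\H{o}s--P\'osa theorem, this leaves a gap of a logarithmic factor. The second statement closes the gap: every graph, simple or not, satisfies $\tau(G)=O(\nu(G)+\ava(G)^2)$ (Theorem~\ref{mixed}). As a consequence, the degeneracy of a simple graph and the adichromatic numbers of its orientations are at most quadratic in its a-vertex arboricity (Corollary~\ref{consequences}).

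The second statement is related to the problem of finding complete minors of order $\sqrt n$ in sparse graphs on $n$ vertices. Fountoulakis, K\"uhn and Osthus~\cite{FKO} found such minors in random regular graphs, and we borrow their idea of joining the missing pairs of branch sets in rounds. Krivelevich and Sudakov~\cite{KS} and Krivelevich and Nenadov~\cite{KN} built branch sets in expanders from random walks, as we do; see also the recent separator theorem of Conroy, Le and Spalding-Jamieson~\cite{CLS}. These results do not apply directly here, because our color classes must be induced forests, and because we can afford only a constant loss although the available expansion is of order $1/\log n$. We further use Simonovits' proof of the Erd\H{o}s--P\'osa theorem~\cite{Sim}, dependent random choice~\cite{FS}, expanders in the spirit of Koml\'os and Szemer\'edi~\cite{KSz}, and a random thinning to large girth similar to that of Benjamini, Fraczyk and Kun~\cite{BFK}.

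\paragraph{Structure of the paper:}
Section~\ref{sec:prelim} fixes terminology and lists the results we quote. Section~\ref{sec:packing} treats cycle packings. Section~\ref{sec:fvs} proves the main theorem: Subsections~\ref{subsec:reduction} and~\ref{subsec:dense} reduce it to the case of logarithmic girth, Subsection~\ref{subsec:girth} settles that case, and Subsection~\ref{subsec:proof} combines the parts. Section~\ref{sec:discuss} comments on the hypotheses and on the constant.

\section{First observations and tools}\label{sec:prelim}

\subsection{Families of forests}
Two disjoint vertex sets are \emph{adjacent} if some edge runs between them. By a \emph{forest} of $G$ we mean a vertex set that induces a forest. A vertex $v\notin F$ is \emph{blocked} by the forest $F$ if $F\cup\{v\}$ spans a cycle. A \emph{$k$-family} consists of $k$ disjoint, possibly empty forests $F_1,\ldots,F_k$, which need not cover $V(G)$. A pair $\{i,j\}$ is \emph{joined} if $F_i\cup F_j$ spans a cycle, and \emph{open} otherwise. A family without open pairs is \emph{complete}.

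\begin{lemma}[{\cite[Section 2.2]{FHKS}}]\label{monotone}
Neither deleting a vertex nor contracting an induced tree (keeping parallel edges) increases the a-vertex arboricity. In particular, a graph $G$ with a complete $k$-family, $k\ge2$, has $\ava(G)\ge k$.
\end{lemma}

The lower bounds come from the following example, which is essentially the one in~\cite{FHKS}. It holds because every pair of colors needs a triangle of its own, and one triangle per pair suffices.

\begin{observation}\label{triangles}
For $k\ge2$, the disjoint union $G$ of $\binom{k+1}{2}-1$ triangles has $\ava(G)=k$ and $\tau(G)=\nu(G)=\binom{k+1}{2}-1$.
\end{observation}

\subsection{Tools}
\begin{theorem}[\cite{EP}]\label{epos}
Graphs with $\nu(G)\ge2$ satisfy $\tau(G)=O(\nu(G)\log\nu(G))$.
\end{theorem}

\begin{theorem}[\cite{SJ}]\label{cheeger}
Let $P$ be a symmetric transition matrix on $m$ states with all diagonal entries at least $\frac12$. Suppose that $\sum_{u\in Y,\,v\notin Y}P(u,v)\ge\Phi|Y|$ for every set $Y$ of at most $m/2$ states, where $\Phi>0$. Then $|P^j(u,v)-1/m|\le(1-\Phi^2/2)^j$ for all $u,v,j$.
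\end{theorem}

Besides the inequalities of Chebyshev and Chernoff we need the Efron--Stein inequality~\cite{ES}. If $Z$ is a function of finitely many independent random variables, and $Z^{(i)}$ is its value after resampling the $i$-th variable, then $\Var Z\le\frac12\sum_i\mathbb E(Z-Z^{(i)})^2$. We also use the Moore bound, in two forms: a graph on $m$ vertices of girth greater than $2j$ has at most $2m^{1+1/j}$ edges, and a graph on $m\ge2$ vertices of minimum degree at least $3$ has a cycle of length at most $2\log_2m$.

\begin{lemma}\label{split}
Let $b,d\ge1$ be integers, let $T$ be a tree of maximum degree at most $d$, and let $W\subseteq V(T)$ with $|W|\ge b$. Then $V(T)$ can be partitioned into subtrees, each containing between $b$ and $db$ vertices of $W$.
\end{lemma}
\begin{proof}
If some edge has at least $b$ vertices of $W$ on both sides, delete it and apply induction. Otherwise, orient every edge away from a side with at most $b-1$ vertices of $W$. Looking at a sink gives $|W|\le1+d(b-1)\le db$, so $T$ itself is a suitable part.
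\end{proof}

\section{Upper Bounds for Cycle Packings}\label{sec:packing}
All graphs in this section are simple. By Observation~\ref{triangles}, the constant $\frac12$ in the next theorem cannot be lowered.

\begin{theorem}\label{packing}
For every $\eps>0$ and all sufficiently large $k$, every simple graph $G$ with $\nu(G)\ge(\frac12+\eps)k^2$ satisfies $\ava(G)\ge k$.
\end{theorem}

Three lemmas lead up to the proof. The first handles packings in which few pairs of cycles are adjacent.

\begin{lemma}\label{sparse}
Let $0<\eps\le\frac12$ and let $k$ be sufficiently large. If $G$ contains at least $(\frac12+\eps)k^2$ disjoint induced cycles, each adjacent to at most $k^2/\log^2k$ of the others, then $\ava(G)\ge k$.
\end{lemma}
\begin{proof}
Keep $\lceil(\frac12+\eps)k^2\rceil\le k^2$ of the cycles and put $r=\lceil6\eps^{-1}\log k\rceil$. We build a complete $k$-family in $k$ stages. Stage $m$ creates $F_m$, may enlarge $F_1,\ldots,F_{m-1}$, and takes all new vertices from at most $r+m-1$ cycles not used before. Since $kr+\binom k2\le(\frac12+\frac\eps4)k^2$, at least $\frac34\eps k^2$ cycles are unused at any time.

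At the start of stage $m$, call $i<m$ \emph{dominant} if at least $\frac12\eps k^2$ unused cycles contain a vertex blocked by $F_i$. Choose $r$ unused cycles successively, each uniformly among those that are neither equal nor adjacent to an earlier choice of this stage. Delete a uniformly random vertex from each, and let $F_m$ be the union of the resulting paths. This is a forest. At each step at most $r(1+k^2/\log^2k)\le\frac14\eps k^2$ cycles are excluded. Hence, for dominant $i$ and regardless of the earlier choices, the new path contains a vertex blocked by $F_i$ with probability at least $\frac\eps4\cdot\frac23=\frac\eps6$. As $(1-\eps/6)^r\le1/k$, there is an outcome in which $\{i,m\}$ is joined for all dominant $i$. Fix it.

Now treat the other indices $i<m$ one at a time. As $i$ is not dominant and $F_i$ has not yet changed in this stage, some unused cycle $C$ contains no vertex blocked by $F_i$. If a vertex of $C$ is blocked by the current $F_m$, add this vertex to $F_i$. Otherwise, take a maximal set $Y\subseteq V(C)$ such that $F_i\cup Y$ is a forest. There is a vertex $x\in V(C)\setminus Y$, and we add $Y$ to $F_i$ and $x$ to $F_m$. In both cases $F_i$ and $F_m$ remain forests, and $\{i,m\}$ is joined.
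\end{proof}

In the next two lemmas $n$ is sufficiently large and $p=1/\log^6n$. A single vertex counts as a path.

\begin{lemma}\label{bipartite}
Let $A$ be a set of at most $n$ vertices of $G$. Let $\mathcal B$ be a collection of at least $n^{0.6}$ disjoint induced paths in $G-A$, each adjacent to at most $n^{-0.01}|\mathcal B|$ of the others. If at least $pn|\mathcal B|$ pairs $(v,P)\in A\times\mathcal B$ are adjacent, then $\ava(G)\ge n^{0.51}$.
\end{lemma}
\begin{proof}
We begin with dependent random choice. Let $s=\lfloor0.4\log n/\log(1/p)\rfloor$, so that $n^{-0.4}\le p^s\le n^{-1/3}$. Pick $s$ members of $\mathcal B$ uniformly and independently, and let $A_0$ consist of the vertices of $A$ adjacent to all of them. By convexity, $\mathbb E|A_0|\ge np^s\ge n^{0.6}$. Call two vertices of $A$ \emph{poor} if fewer than $p^6|\mathcal B|$ paths are adjacent to both. The expected number of poor pairs in $A_0$ is at most $n^2p^{6s}\le1$. Deleting a vertex from each poor pair, we find $k=\lceil n^{0.51}\rceil$ vertices $v_1,\ldots,v_k\in A$ with no poor pair among them.

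Suppose that $v\in A$ has the neighbors $x_1,x_2,\ldots$ on $P\in\mathcal B$, in this order. A \emph{random trimming} of $P$ at $v$ is obtained as follows. Choose a parity uniformly, delete all $x_j$ with $j$ of that parity, and keep only those components of the rest that contain a neighbor of $v$. Each of these components contains exactly one neighbor of $v$. Every vertex of $P$ is kept with probability at least $\frac12$.

Put $r=\lceil4p^{-6}\log n\rceil$. For $i=1,\ldots,k$ in turn, choose $2r$ paths successively. Each is uniform among the paths that are adjacent to $v_i$, have never been chosen, and are not adjacent to a path already chosen for $v_i$. Let $F_i$ consist of $v_i$ and independent random trimmings of these paths at $v_i$. Then $F_i$ induces a tree. Of the paths adjacent to $v_i$, at most $2rk+2rn^{-0.01}|\mathcal B|\le\frac12p^6|\mathcal B|$ are excluded at any step. So for $j\ne i$, each step adds a neighbor of $v_j$ to $F_i$ with conditional probability at least $p^6/4$. The probability that this never happens in $r$ given consecutive steps is at most $1/n$. As $2k<n$, we can choose $F_i$ so that it contains two neighbors of every $v_j$, $j\ne i$. Then $F_1,\ldots,F_k$ is a complete family.
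\end{proof}

\begin{lemma}\label{dense}
If $G$ has at most $n$ vertices and minimum degree at least $2pn$, then $\ava(G)\ge n^{0.51}$.
\end{lemma}
\begin{proof}
Suppose that some set $B$ with $|B|\ge n^{0.6}$ induces a graph of maximum degree at most $n^{-0.01}|B|$. Then each vertex of $B$ has at least $pn$ neighbors in $A=V(G)\setminus B$, and Lemma~\ref{bipartite} applies. So assume that there is no such set.

We construct disjoint forests $F_1,\ldots,F_k$, $k=\lceil n^{0.51}\rceil$, of size at most $n^{0.03}$ each. Let $U_i$ be the set of vertices outside $F_1\cup\dots\cup F_i$ that are not blocked by $F_i$. We will ensure that $|U_i|<n^{0.7}$. When we come to $F_i$, at least $pn$ vertices are unused. Since $\binom{\lceil pn\rceil}{2}>kn^{1.4}$, there are two unused vertices that do not lie in a common set $U_j$ with $j<i$. They form the initial $F_i$, and all pairs $\{j,i\}$ with $j<i$ are then joined.

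As long as $U=U_i$ has at least $n^{0.7}$ elements, choose $v\in U$ such that $W=N(v)\cap U$ has size at least $n^{-0.01}|U|$, and add $v$ to $F_i$. Let $W'$ be the part of $W$ that is still not blocked. If $|W'|>|W|/2$, then $|W'|\ge n^{0.6}$, and we also add a vertex $u\in W'$ with at least $n^{-0.01}|W'|$ neighbors in $W'$. These neighbors form triangles with $u$ and $v$, so they become blocked. In either case $U_i$ loses at least $\frac12n^{-0.02}|U|$ elements. Thus we stop after at most $2n^{0.02}\log n$ repetitions, and $|F_i|\le n^{0.03}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{packing}]
We may assume that $\eps\le\frac12$. Let $N=\lceil(\frac12+\eps)k^2\rceil$. By Lemma~\ref{monotone} we may replace $G$ by a minimal induced subgraph containing $N$ disjoint cycles. Then $\nu(G)=N$, and these cycles are induced and cover $V(G)$. If at most $k^4/\log^3k$ pairs of them are adjacent, then at most $2k^2/\log k$ of them are adjacent to more than $k^2/\log^2k$ others. We discard those and apply Lemma~\ref{sparse} with $\eps/2$.

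Otherwise, Theorem~\ref{epos} gives a feedback vertex set $X$ of size at most $n=\lceil ck^2\log k\rceil$, for an absolute constant $c\ge1$. With $p=1/\log^6n$, more than $k^4/\log^3k\ge5pn^2$ pairs of cycles are adjacent. Deleting $X$ breaks the cycles into at most $n$ induced paths. As $G-X$ is a forest, the adjacency graph of these paths is a forest too, and it has fewer than $n$ edges. So either $e(G[X])\ge2pn^2$, or there are at least $2pn^2$ adjacent pairs formed by a vertex of $X$ and one of the paths.

In the first case, Lemma~\ref{dense} applies to an induced subgraph of $G[X]$. In the second case, split the paths into two classes of pairwise non-adjacent paths. One class $\mathcal B$ accounts for at least $pn^2\ge pn|\mathcal B|$ adjacent pairs. In particular $|\mathcal B|\ge pn$, and Lemma~\ref{bipartite} applies with $A=X$. In both cases $\ava(G)\ge n^{0.51}\ge k$.
\end{proof}

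\section{Upper Bounds for Minimum Feedback Vertex Sets}\label{sec:fvs}
We now turn to the main result. By Observation~\ref{triangles}, it is optimal up to the value of the constant.

\begin{theorem}\label{main}
There is a constant $C$ such that every simple graph $G$ satisfies
$$\tau(G)\le C\cdot\ava(G)^2.$$
\end{theorem}

Theorem~\ref{packing} gives $\nu(G)=O(\ava(G)^2)$ for simple graphs. Hence Theorem~\ref{main} is a consequence of the following statement, in which parallel edges are allowed.

\begin{theorem}\label{mixed}
There is a constant $C$ such that every graph $G$ satisfies
$$\tau(G)\le C\cdot\big(\nu(G)+\ava(G)^2\big).$$
\end{theorem}

For the rest of the section, $n$ is larger than a suitable absolute constant, and
$$d=10^{20},\qquad\gamma=\frac1{3000d},\qquad\delta=\frac\gamma2,\qquad\ell=\left\lfloor\frac{\log n}{200}\right\rfloor.$$
All implied constants are absolute, and $\plog$ stands for any quantity bounded by a fixed power of $\log n$.

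\begin{definition}
An \emph{$n$-pair} $(G,H)$ consists of a graph $G$ with at most $n$ vertices, girth greater than $20$ and maximum degree at most $n^\delta$, and a spanning subgraph $H$ of maximum degree at most $d$. A family of forests of $G$ is \emph{almost complete} if it has at most $n/\log^3n$ open pairs.
\end{definition}

Deleting vertices from both graphs, or edges from $H$, preserves the property of being an $n$-pair. The cycles joining our forests will come from $H$, while the forests have to be induced in $G$.

\subsection{Reduction to bounded degree}\label{subsec:reduction}
\begin{lemma}\label{reduction}
Let $C_0$ be a sufficiently large constant, and let $G_0$ be a graph with $\tau(G_0)\ge C_0(\nu(G_0)+1)$. Then for some $n\ge\tau(G_0)/(3d)$ there is an $n$-pair $(G,H)$ with $e(H)\ge dn/24$ and $\ava(G)\le\ava(G_0)$.
\end{lemma}
\begin{proof}
Write $\nu=\nu(G_0)$. The first step is due to Simonovits~\cite{Sim}. Let $H_0$ be a maximal subgraph of $G_0$ with all degrees in $\{2,3\}$, and let $U$ be its set of vertices of degree $3$. By maximality, every cycle meets $H_0$, and no two distinct vertices of $H_0-U$ are the ends of a path with no edge and no inner vertex in $H_0$. Thus a cycle avoiding $U$ is either a component of $H_0$, or it meets $H_0$ in a single vertex $z$. For every $z$ arising in the second way, fix such a cycle $C_z$. Two of these cycles cannot intersect, since their union would contain a path as excluded above. So they form a packing together with those cycle components of $H_0$ that contain no such $z$. Add to $U$ all the vertices $z$ and one vertex from each of these components. We obtain a feedback vertex set $X$ with $U\subseteq X\subseteq V(H_0)$ and $|X|\le|U|+\nu$.

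The components of $H_0-X$ are paths, each attached to $X$ by two edges of $H_0$, so there are at most $\frac32|X|$ of them. They are induced in $G_0$, because $G_0-X$ is a forest. Contract each of them and delete the vertices outside $H_0$. This turns $G_0$ and $H_0$ into a graph $G_1$ and a spanning subgraph $H_1$ of maximum degree at most $3$. Their order $n_1$ satisfies $\tau(G_0)\le|X|\le n_1\le\frac52|X|$. The \emph{excess} of $H_1$, by which we mean the number of edges minus the number of vertices, is $|U|/2\ge n_1/5-\nu/2$.

Let $j=18000d$, so that $2/j=2\delta/3$. Delete the vertices of a maximal collection of disjoint cycles of length at most $2j$ in $G_1$. These cycles lift to disjoint cycles of $G_0$, so we lose at most $2j\nu$ vertices. The remaining graph has girth greater than $2j$. By the Moore bound it has at most $4n_1^{1-1/j}$ vertices of degree greater than $n_1^{2/j}$, and we delete them as well. Each deletion lowers the excess of $H_1$ by at most $2$. As $C_0$ is large, the excess is still at least $n_1/6$.

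Let $b=d/4$. Components of $H_1$ with fewer than $b$ vertices are trees, and deleting them only increases the excess. By Lemma~\ref{split}, applied to spanning trees, the other components can be partitioned into connected sets of size between $b$ and $3b$. By the girth condition, these sets induce trees in $G_1$. Contract them, call the resulting graphs $G$ and $H$, and let $n\le n_1/b$ be their order.

The degrees in $H$ are at most $3b+2\le d$. The excess is unchanged, so $e(H)\ge n_1/6\ge dn/24$ and $n\ge2e(H)/d\ge n_1/(3d)$. A cycle of length at most $20$ in $G$ would lift to one of length at most $60b\le2j$, so there is none. The degrees in $G$ are at most $3b\,n_1^{2/j}\le d(3dn)^{2\delta/3}\le n^\delta$. Finally, $\ava(G)\le\ava(G_0)$ by Lemma~\ref{monotone}.
\end{proof}

\subsection{Small dense sets}\label{subsec:dense}
A vertex set $S$ in an $n$-pair $(G,H)$ is \emph{dense} if $0<|S|\le n^{1/4}$ and $e(H[S])\ge2|S|$. If there are many dense sets, they can be used directly.

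\begin{lemma}\label{stars}
If an $n$-pair $(G,H)$ contains disjoint dense sets covering at least $n/50$ vertices, then $G$ has an almost complete $k$-family with $k=\lfloor\sqrt{n/(100d)}\rfloor$.
\end{lemma}
\begin{proof}
Partition each of the sets $S$ into a maximal forest $Y$ of $G[S]$ and a remainder $Z$. More than $|S|$ edges of $H[S]$ meet $Z$, so $|S|\le d|Z|$.

Start with $k$ empty forests. As long as some index $i$ lies in more than $n^{1/4}+n^\delta$ open pairs, take an unused set $S$ that is not adjacent to $F_i$, and add $Y$ to $F_i$. Put the vertices $z\in Z$ into distinct forests $F_j$, such that $\{i,j\}$ was open and $F_j$ contains no neighbor of $z$. There are enough indices $j$ to do this greedily. All sets remain forests, and by the maximality of $Y$ these $|Z|$ pairs become joined.

Charging the added vertices to the newly joined pairs shows that the used sets always cover at most $d\binom k2\le n/200$ vertices, and that $|F_i|\le dk$. The sets adjacent to $F_i$ thus cover at most $dk\,n^{\delta+1/4}=o(n)$ vertices. Hence a suitable $S$ always exists. At the end, at most $k(n^{1/4}+n^\delta)\le n/\log^3n$ pairs are open.
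\end{proof}

If there are no dense sets, we can thin out $H$ so that its short paths have no chords in $G$.

\begin{lemma}\label{thinning}
Let $(G,H)$ be an $n$-pair without dense sets and with $e(H)\ge dn/50$. Then $H$ has a spanning subgraph $H'$ with $e(H')\ge9n$ such that every path in $H'$ of length at most $\ell$ is an induced path of $G$.
\end{lemma}
\begin{proof}
For $20\le j\le\ell$, let $T_j$ be the number of paths of length $j$ in $H$ whose ends are adjacent in $G$. Since $G$ has girth greater than $20$, it suffices to destroy these paths. We claim that
\begin{equation}\label{count}
T_j\le10n\,(2d^{0.8})^{j+1}.
\end{equation}
Let $a=\lceil j/2\rceil$ and fix a vertex $x$. We count the paths that $x$ splits into two halves of lengths $a$ and $j-a$. They lie in the ball $S$ of radius $a$ around $x$ in $H$, and $|S|\le2d^a\le d^\ell\le n^{1/4}$.

As there are no dense sets, every nonempty subgraph of $H[S]$ has a vertex of degree at most $3$. So $H[S]$ has an orientation with out-degrees at most $3$. Consider the walks of a given length $i\le a$ from $x$ to a given vertex $u$. Each follows one of $2^i$ patterns of forward and backward edges. For a pattern with $f$ forward edges there are at most $3^fd^{i-f}$ walks, as seen from $x$, and at most $3^{i-f}d^f$, as seen from $u$. So there are at most $2^i(3d)^{i/2}\le(12d)^{a/2}$ such walks in total.

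By the Moore bound, every nonempty subgraph of $G[S]$ has a vertex of degree at most $4|S|^{0.1}\le5d^{0.1a}$. Fix an orientation of $G[S]$ with out-degrees bounded by this number. To specify one of our paths, first choose the half that ends in the tail of the edge joining its ends (at most $2d^a$ ways). Then choose this edge (at most $5d^{0.1a}$ ways), and then the other half (at most $(12d)^{a/2}$ ways). The product is at most $10(4d^{1.6})^a$. Summing over $x$ proves~\eqref{count}.

Keep each edge of $H$ independently with probability $500/d$. In expectation at least $10n$ edges survive. As $(500/d)\cdot2d^{0.8}=1/10$, the expected number of surviving paths of the above kind is at most $\sum_{j\ge20}2\cdot10^{17-j}n\le n$. Deleting an edge from each of them leaves at least $9n$ edges in some outcome.
\end{proof}

\subsection{Logarithmic girth}\label{subsec:girth}
\begin{proposition}\label{girth}
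Let $(G,H)$ be an $n$-pair with $e(H)\ge9n$ in which every path of $H$ of length at most $\ell$ is induced in $G$. Then $G$ has an almost complete $k$-family with $k=\Omega(\sqrt n)$ and $k\le\sqrt n$.
\end{proposition}

The proof occupies this subsection. We cut $H$ into expanding pieces, and the pieces into small trees. Some of these trees are colored at random, and others supply two connections for almost every pair of colors. Finally, the trees of each color are linked by random walks, which occupy only a small fraction of the vertices. Note that $H$ has girth greater than $\ell+1$.

\paragraph{Pieces.}
Let $\beta=1/\log_2n$. We repeatedly remove induced subgraphs from $H$, called \emph{pieces}, until they cover at least $n/d$ vertices. Before each removal the remaining graph has at least $8n$ edges. We take a nonempty induced subgraph $X$ of it that maximizes $\lambda=e(X)/m^{1+\beta}$, where $m=|V(X)|$. As $n^\beta=2$, we have $\lambda\ge4$. By maximality, every vertex of $X$ has degree at least $\lambda(m^{1+\beta}-(m-1)^{1+\beta})\ge4$ in $X$. Likewise, the number of edges of $X$ leaving a set of $y\le m/2$ vertices is at least
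$$\lambda\big(m^{1+\beta}-y^{1+\beta}-(m-y)^{1+\beta}\big)\ge\lambda y(m^\beta-y^\beta)\ge4y(1-2^{-\beta})\ge\frac y{\log n}.$$
Put $\ell'=\lfloor\ell/3\rfloor$ and $L=\lceil\log^4n\rceil$. The girth and the minimum degree give $m\ge3^{\ell'}\ge n^{1/600}$.

Let $P$ be the transition matrix of the random walk on $X$ that moves to each neighbor with probability $1/(2d)$ and otherwise stays where it is. For all $u,v\in V(X)$,
\begin{equation}\label{mixing}
P^j(u,v)\le n^{-\gamma}\quad\text{if }j\ge\ell',\qquad\qquad|mP^j(u,v)-1|\le n^{-9}\quad\text{if }j\ge L.
\end{equation}
The second bound is Theorem~\ref{cheeger} with $\Phi=1/(2d\log n)$. For the first, we show by induction that $P^j(u,v)\le(1-\frac1{4d})^j2^{-\dist(u,v)}$ for $0\le j\le\ell'$. Only the case $\dist(u,v)\le j$ needs an argument. There, at most one neighbor of $u$ is closer to $v$, and at least three are farther away. So one step from $u$ multiplies $2^{-\dist(\cdot,v)}$ in expectation by at most $1+\frac1{2d}-\frac3{4d}=1-\frac1{4d}$, which is the induction step. Now $(1-\frac1{4d})^{\ell'}\le n^{-\gamma}$, and $\max_{u,v}P^j(u,v)$ does not increase with $j$.

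\paragraph{Palettes.}
Let $\kappa=10^6d$. For each piece $X$, let $a_X$ be the largest power of two with $\kappa a_X^2\le|V(X)|$. Let $k$ be the largest power of two with $k^2\le\sum_Xa_X^2$. Then $n/(16\kappa d)\le k^2\le n$, and $a_X\le k$ for all $X$. Place squares of side $a_X$ into $[k]\times[k]$, in non-increasing order of size and aligned with the dyadic grid, until $[k]\times[k]$ is covered. This is possible because the uncovered part is always a union of dyadic squares of the current size. Pieces whose squares are not needed are discarded. If $X$ has the square $I\times J$, its \emph{palette} is $\Pi=I\cup J$. Every pair of colors from $[k]$ lies in some palette.

From now on, $m$, $\Pi$ and $t=|\Pi|$ refer to the piece under consideration. We have
\begin{equation}\label{palette}
\frac m{4\kappa}\le t^2\le\frac{4m}\kappa\qquad\text{and}\qquad t\ge n^\gamma.
\end{equation}

\paragraph{Cells.}
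Let $s=\lceil\log^{20}n\rceil$ and $h=\lceil\log_3s\rceil=O(\log\log n)$. In a piece $X$, choose a maximal set of centers at pairwise distance greater than $2h$. Assign each vertex to a nearest center, breaking ties by a fixed order of the centers. Each part is connected, has radius at most $2h$, and contains the ball of radius $h$ around its center. So it is an induced tree with at least $s$ vertices. Use Lemma~\ref{split} to cut the parts into subtrees with between $s$ and $ds$ vertices, which we call \emph{cells}. Cells have diameter at most $4h$.

Adjacency among cells and their subtrees always refers to the piece $X$. As the girth exceeds $4(4h+1)$, there is at most one edge between two cells, and two cells have at most one common adjacent cell. More than half of the vertices of a cell have degree at most $3$ inside it, and hence have a neighbor in another cell. We call the vertices with such a neighbor \emph{exits}.

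\begin{claim}\label{connectors}
In every piece one can choose a set of \emph{main cells} and a collection of disjoint subtrees of the other cells, called \emph{connectors}, with the following property. Color the main cells independently and uniformly from $\Pi$. Then, depending on the coloring, connectors can be assigned to pairs of colors from $\Pi$ such that:
\begin{itemize}
\item every connector is assigned to at most one pair;
\item a connector assigned to $\{i,j\}$ is adjacent to main cells of both colors $i$ and $j$;
\item the expected number of pairs that do not receive two connectors is at most $m/\log^4n$.
\end{itemize}
\end{claim}
\begin{proof}
Let $R=\lceil2\log\log n\rceil$. For $0\le r<R$ put
$$q_r=2^{r+1},\qquad w_r=\tfrac18\left(\tfrac34\right)^r,\qquad b_r=\lceil4q_r/w_r\rceil.$$
Then $\sum_r2w_r\le1$ and $b_r\le5q_r/w_r\le80\log^2n\le s/2$. For each $r$, use Lemma~\ref{split} to cut every cell into subtrees with between $b_r$ and $db_r$ exits, called \emph{$r$-candidates}. There are at least $m/(2db_r)$ of them, and each is adjacent to at least $b_r$ other cells.

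Give every cell independently at most one type, where each of the types $(r,\text{main})$ and $(r,\text{link})$ has probability $w_r$. The main cells are those of a type $(r,\text{main})$. An $r$-candidate is an \emph{$r$-connector} if its cell has type $(r,\text{link})$ and it is adjacent to at least $q_r$ cells of type $(r,\text{main})$. By Chebyshev's inequality this has probability at least $w_r/2$. So the number $N_r$ of $r$-connectors has expectation at least $mw_r^2/(20dq_r)$. Changing the type of one cell changes $N_r$ by at most $ds+d^2s$, so $\Var N_r\le m\plog$ by the Efron--Stein inequality. By Chebyshev's inequality we can therefore fix the types such that
$$N_r\ge\frac{mw_r^2}{40dq_r}\qquad\text{for all }r<R.$$
For each $r$-connector select exactly $q_r$ adjacent cells of type $(r,\text{main})$, its \emph{contacts}. Two connectors share at most one contact, and a cell is a contact of at most $d^2s$ connectors.

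We assign connectors in rounds $r=0,\ldots,R-1$. Round $r$ starts with a graph $\Gamma_r$ on $\Pi$ of maximum degree at most $16^{-r}t$, whose edges are the pairs still waiting. Initially $\Gamma_0$ is complete. In round $r$ we reveal the colors of the cells of type $(r,\text{main})$, and all probabilities are conditioned on the earlier rounds. Write $q=q_r$. An $r$-connector \emph{serves} an edge $e$ of $\Gamma_r$ if the colors of exactly one of its $\binom q2$ pairs of contacts form an edge of $\Gamma_r$, and this edge is $e$. So a connector serves at most one edge.

Fix $e$. A given pair of contacts has the two colors of $e$ with probability $2/t^2$. Conditioned on this, each other pair forms an edge of $\Gamma_r$ with probability at most $16^{-r}$. Since $(\binom q2-1)16^{-r}\le\frac12$, a connector serves $e$ with probability at least $\binom q2/t^2\ge q^2/(4t^2)$. Let $Y$ be the number of connectors serving $e$. By~\eqref{palette} and $w_r^2q_r\ge1/32$,
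$$\mu=\mathbb EY\ge\frac{mw_r^2q_r}{160dt^2}\ge\frac\kappa{20480d}\ge48.$$
Connectors without a common contact behave independently. At most $m\plog$ pairs of connectors share a contact. If both members of such a pair serve $e$, then at least three of their contacts have a color in $e$, and this has probability at most $q^4(2/t)^3$. As $m=O(t^2)$, we get $\Var Y\le\mu+1$. Therefore
$$\Pr(Y\le1)\le\frac{\mu+1}{(\mu-1)^2}\le\frac1{32}.$$
Every edge served at least twice receives two of its connectors. The other edges of $\Gamma_r$ form a graph $\Gamma'$.

The degree $D_i$ of a color $i$ in $\Gamma'$ satisfies $\mathbb ED_i\le\frac12\cdot16^{-r-1}t$. Resampling the color of a cell affects only the at most $d^2s$ connectors that have it as a contact, so it changes $D_i$ by at most $2d^2s$. It does not change $D_i$ at all unless a contact of one of these connectors has color $i$ before or after the resampling, which has probability at most $(\plog)/t$. By the Efron--Stein inequality, $\Var D_i\le(m/t)\plog\le t\plog$. Hence $\Pr(D_i>16^{-r-1}t)\le(\plog)/t$. We give up all edges of $\Gamma'$ at colors $i$ with $D_i>16^{-r-1}t$. Their expected number is at most $t\plog$. The remaining edges of $\Gamma'$ form $\Gamma_{r+1}$.

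Altogether, the expected number of pairs without two connectors is at most $16^{-R}t^2+Rt\plog\le m/\log^4n$.
\end{proof}

\paragraph{Markers and walks.}
Fix main cells and connectors as in Claim~\ref{connectors}. In each piece $X$ take an ordered list of $M=\lceil(m/s)\log^2n\rceil$ \emph{markers}. Each marker $x$ gets a uniform color from $\Pi$ and a uniform \emph{position} $\varphi(x)\in V(X)$, all independently. A main cell takes the color of the first marker positioned in it, or an independent uniform color if there is none. Given the positions, the main cells have independent uniform colors. So we can assign the connectors as in Claim~\ref{connectors}.

For each piece and each color occurring there, arrange the markers of that color in a rooted binary tree of depth at most $\log_2M$, in a way that depends only on the colors of the markers. Subdivide every edge into a path of length $L$. The vertices of the resulting trees are \emph{nodes}, and a node has the color of its tree. Extend $\varphi$ to all nodes by mapping each subdivided edge $xy$ to an independent random walk of length $L$ from $\varphi(x)$, conditioned to end in $\varphi(y)$. A piece has at most
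\begin{equation}\label{nodes}
ML\le\frac{2m}{\log^{14}n}
\end{equation}
nodes.

Put $\rho=8h+1$. For a vertex $v$ of a piece, let $B(v)$ be the ball of radius $\rho$ around $v$ in that piece. It is a tree, and it contains the cell of $v$ and all cells adjacent to that cell. Vertices $u$ and $v$, possibly of different pieces, are \emph{close} if $B(u)$ and $B(v)$ intersect or are adjacent in $G$. Every vertex is close to at most $\Lambda=d^{2\rho+2}(n^\delta+1)\le n^\delta\plog$ vertices. A node $x$ is \emph{bad} if
\begin{enumerate}[(i)]
\item a node of another color has position $\varphi(x)$, or
\item $\varphi(x)$ is close to $\varphi(y)$ for a node $y$ of the same color that lies in another tree, or in the same tree at distance greater than $\ell'$ from $x$.
\end{enumerate}
A node is \emph{good} if its path to the root, including both ends, contains no bad node.

\begin{claim}\label{forest}
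For each color $i$, the union $W_i$ of the balls $B(\varphi(x))$ over all good nodes $x$ of color $i$ is a forest of $G$.
\end{claim}
\begin{proof}
By (ii), the parts of $W_i$ in different pieces are not adjacent in $G$. So consider the part $W$ in one piece $X$, and assume it is nonempty. The good nodes of color $i$ in $X$ form a tree. Attach to each such node $x$ a copy of $B(\varphi(x))$, identifying $x$ with the center. We get a tree $T$ and a map $\psi$ from $V(T)$ onto $W$ that sends adjacent vertices to equal or adjacent vertices of $X$. As $T$ is a tree, $\psi$ lifts to a map $\tilde\psi$ of the same kind into the universal covering tree of $X$. The image of $\tilde\psi$ is a subtree $\tilde W$, which projects onto $W$.

Suppose that $\psi(y)$ and $\psi(z)$ are equal or adjacent in $G$. By (ii), $y$ and $z$ have distance at most $\ell'+2\rho\le\ell$ in $T$. So the path from $\tilde\psi(y)$ to $\tilde\psi(z)$ in $\tilde W$ has length at most $\ell$. It projects to a non-backtracking walk in $X$. By the girth condition this walk is a path, and by hypothesis it is induced in $G$. Its length is therefore $0$ if $\psi(y)=\psi(z)$, and $1$ otherwise. This shows that the projection is an isomorphism from $\tilde W$ to $G[W]$.
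\end{proof}

Let $x$ be a marker and let $v$ be a vertex of the cell containing $\varphi(x)$. We say that $x$ \emph{reaches} $v$ if $x$ is good and the path from $\varphi(x)$ to $v$ in this cell contains no position of a node whose color differs from that of $x$. A vertex of a main cell is \emph{kept} if the cell contains a marker and the first one reaches it. Otherwise the vertex is \emph{lost}.

\begin{claim}\label{loss}
The expected number of lost vertices is $O(n/\log^7n)$.
\end{claim}
\begin{proof}
A given cell has no marker with probability at most $(1-s/m)^M\le e^{-\log^2n}$. Since $M/t\ge n^\gamma/\plog$, Chernoff's inequality shows that with probability at least $1-1/n$, no color is given to more than $2M/t$ markers in any piece. The exceptional events contribute $O(1)$ to the expectation. So fix the colors of the markers, with no color exceeding this bound. By~\eqref{nodes}, every tree then has at most $m/t$ nodes. It suffices to bound the expected number of \emph{failures}, that is, of pairs $(x,v)$ as above such that $x$ does not reach $v$.

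We compare $\varphi$ with the \emph{free model}. There, the trees are independent, each root has a uniform position in its piece, and every other node is obtained from its parent by an independent step of the random walk. The probability of any outcome $\varphi$ equals its probability in the free model multiplied by
$$\prod_{xy}\frac1{mP^L(\varphi(x),\varphi(y))},$$
where $xy$ runs over the at most $n$ subdivided edges in all pieces. By~\eqref{mixing} this factor is at most $2$. So we may estimate the number of failures in the free model. In that model every position is uniform in its piece. Moreover, for nodes $x,y$ at distance $j$ in the same tree, the law of $\varphi(y)$ given $\varphi(x)$ is $P^j(\varphi(x),\cdot)$.

Fix a node $x$ of color $i$ and condition on $\varphi(x)$. By~\eqref{nodes}, any given vertex is the position of a node of another color with probability at most $2/\log^{14}n$. This bounds the probability of (i). For (ii) there are three kinds of nodes $y$.
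\begin{itemize}
\item A vertex of another piece is the position of a node of color $i$ with probability at most $1/t\le n^{-\gamma}$, where $t$ refers to that piece. So the other trees contribute at most $\Lambda n^{-\gamma}$.
\item By~\eqref{mixing}, the nodes in the tree of $x$ at distance at least $L$ contribute at most $(m/t)\cdot2\Lambda/m\le2\Lambda n^{-\gamma}$.
\item There are at most $6L$ nodes at distance strictly between $\ell'$ and $L$ from $x$. By~\eqref{mixing} they contribute at most $6L\Lambda n^{-\gamma}$.
\end{itemize}
As $\delta=\gamma/2$, the node $x$ is bad with probability at most $3/\log^{14}n$. A path to the root has at most $2\log^5n$ nodes, so a marker fails to be good with probability at most $6/\log^9n$. Cells have at most $ds$ vertices and diameter at most $4h$. Hence the expected number of failures involving a given marker is at most
$$ds\left(\frac6{\log^9n}+\frac{2(4h+1)}{\log^{14}n}\right)\le\frac{7ds}{\log^9n}.$$
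There are at most $(2n/s)\log^2n$ markers in total, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{girth}]
Call a connector \emph{intact} if it contains no position of a node and has no lost neighbor in its piece. Let $F_i$ consist of
\begin{enumerate}[(a)]
\item the positions of the good nodes of color $i$,
\item the kept vertices of the main cells of color $i$, and
\item the intact connectors assigned to pairs $\{i,j\}$ with $i<j$.
\end{enumerate}
These sets are disjoint, by (i) and by the definitions of kept vertices and intact connectors. A connector in (c) is adjacent to a main cell of color $i$ whose first marker is good. Therefore $F_i\subseteq W_i$, and $F_i$ is a forest by Claim~\ref{forest}.

Within one piece, the vertices in (a) and (b) form a connected set $K_i$. Suppose that the pair $\{i,j\}$ received two intact connectors $Q$ and $Q'$ in this piece. Then $K_i,Q,K_j,Q'$ are disjoint connected sets, and each is adjacent to the next in cyclic order. So $F_i\cup F_j$ spans a cycle.

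A lost vertex is adjacent to at most $d$ connectors in its piece, and a position lies in at most one connector. By Claim~\ref{loss} and~\eqref{nodes}, the expected number of connectors that are not intact is $O(n/\log^7n)$. Every pair of colors lies in some palette, and every connector is assigned at most once. With Claim~\ref{connectors}, the expected number of open pairs is thus at most $n/\log^4n+O(n/\log^7n)\le n/\log^3n$. So some outcome gives an almost complete family.
\end{proof}

\subsection{Proof of the main theorem and consequences}\label{subsec:proof}
\begin{proof}[Proof of Theorem~\ref{mixed}]
Let $G_0$ be a nonempty graph. If $\tau(G_0)<C_0(\nu(G_0)+1)$, we are done because $\ava(G_0)\ge1$. Otherwise, let $(G,H)$ be the $n$-pair from Lemma~\ref{reduction}. It suffices to prove that $\ava(G)=\Omega(\sqrt n)$.

First set aside $\lceil n/\log^2n\rceil$ disjoint \emph{reserve cycles}, by repeatedly removing the vertices of a shortest cycle of $G$. Throughout this process $H$ retains at least $dn/25$ edges. Indeed, as long as it does, it has a subgraph of minimum degree at least $3$, so the next cycle has length at most $3\log n$. Hence at most $4n/\log n$ vertices are removed in total. The reserve cycles are induced in $G$.

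In the remaining $n$-pair take a maximal collection of disjoint dense sets. If they cover at least $n/50$ vertices, apply Lemma~\ref{stars}. If not, delete them. This leaves an $n$-pair without dense sets in which $H$ has at least $dn/50$ edges, and we apply Lemma~\ref{thinning} and Proposition~\ref{girth}. Either way we obtain an almost complete $k$-family that avoids the reserve cycles, with $k=\Omega(\sqrt n)$ and $k\le\sqrt n$.

Keep the $\lceil k/2\rceil$ smallest forests. Each has at most $2n/k=O(\sqrt n)$ vertices. For each open pair $\{i,j\}$ among them in turn, choose an unused reserve cycle adjacent to neither $F_i$ nor $F_j$. Put one of its vertices into $F_i$ and the others into $F_j$. Both sets remain forests, and the pair becomes joined. The forests never have more than $O(\sqrt n\log n)$ vertices. So at most
$$\frac n{\log^3n}+O(n^{1/2+\delta}\log n)<\frac n{\log^2n}$$
reserve cycles are unavailable at any step, and the choice is always possible. We end with a complete $\lceil k/2\rceil$-family, so $\ava(G)\ge k/2$ by Lemma~\ref{monotone}.
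\end{proof}

This also completes the proof of Theorem~\ref{main}. Two further bounds of~\cite{FHKS} now become quadratic. The \emph{adichromatic number} $\adi(D)$ of a digraph $D$ is defined like the a-vertex arboricity, with directed cycles in place of cycles.

\begin{corollary}\label{consequences}
Let $G$ be a simple graph with $\ava(G)=k$. Then $G$ has degeneracy $O(k^2)$, and every orientation $D$ of $G$ satisfies $\adi(D)\le(1+o(1))k^2$ as $k\to\infty$.
\end{corollary}
\begin{proof}
A subgraph of minimum degree at least $\tau(G)+2$ would still contain a cycle after the deletion of any $\tau(G)$ vertices. So the degeneracy is at most $\tau(G)+1$, and Theorem~\ref{main} applies. Pairing up the color classes of a complete coloring of $D$ gives $\adi(D)\le2\nu(G)+1$, as noted in~\cite{FHKS}. Now use Theorem~\ref{packing}.
\end{proof}

\section{Discussion}\label{sec:discuss}

\subsection{Parallel edges}
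Theorem~\ref{main} does not extend to graphs with parallel edges. As observed in~\cite{FHKS}, doubling all edges of $K_{n,n}$ gives a graph with $\ava=2$ and $\tau=n$. Theorem~\ref{mixed} shows that large cycle packings are the only obstruction: a class of graphs satisfies $\tau=O(\ava^2)$ if and only if it satisfies $\nu=O(\ava^2)$. It also shows that the ratio $\tau/\nu$ can be large, as in the extremal examples for Theorem~\ref{epos}, only when $\tau=O(\ava^2)$.

\subsection{The leading constant}
Let $f(k)$ be the largest value of $\tau(G)$ over simple graphs with $\ava(G)=k$. For $k\ge2$ we have shown that
$$\binom{k+1}2-1\le f(k)\le Ck^2.$$
Our proof gives a very large value of $C$, and it does not determine the leading constant. By Theorem~\ref{packing}, cycle packings alone cannot certify a lower bound better than $(\frac12+o(1))k^2$. It would be interesting to know whether $f(k)=(\frac12+o(1))k^2$. Cubic graphs of large girth, whose feedback vertex sets contain at least a quarter of the vertices, are a natural test case.

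\end{document}
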